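\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\ccl}{\mathrm{ccl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Asymptotically optimal complete minors in edge expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with $n$ vertices, maximum degree $d$ and Cheeger constant at least $\eps d$ is known to contain a complete minor of order $\beta(\eps)\sqrt{nd/\log d}$. We show that for large $d$ the leading constant can be bounded in terms of the expansion of sets of size $O(d)$ alone, and that it tends to the optimal value $1$ as this expansion approaches $d$. We also prove that every $d$-regular graph contains a complete minor of order
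\[
\left(1-\frac{\lambda_2}{d}-o(1)\right)\sqrt{\frac{nd}{\log d}}
\]
as $d\to\infty$. This determines the order of a largest complete minor in random $d$-regular graphs asymptotically for $1\ll d\ll n$. For $\lambda_2\approx d/2$ our constant is $1/2$, and we show that it cannot be raised above $1/\sqrt3$.
\end{abstract}

\section{Introduction}

A graph $H$ is a \emph{minor} of $G$ if one can assign to the vertices of $H$ disjoint connected subsets of $V(G)$, called \emph{branch sets}, so that adjacent vertices receive sets joined by an edge. We write $\ccl(G)$ for the largest $r$ such that $K_r$ is a minor of $G$.

Kostochka \cite{Ko} and Thomason \cite{T84} proved that average degree $d$ forces a complete minor of order $\Omega(d/\sqrt{\log d})$. Thomason \cite{T01} later found the best constant. Along the way he showed that a dense, well-connected graph has a complete minor asymptotically as large as that of a random graph of the same density. For sparse random graphs, Fountoulakis, K\"uhn and Osthus \cite{FKO08}, extending work of Bollob\'as, Catlin and Erd\H{o}s \cite{BCE}, proved that with high probability
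\begin{equation}\label{eq:gnp}
\ccl(G(n,p))=(1+o(1))\sqrt{\frac{n^2p}{\log(np)}}\qquad\text{for } 1/n\ll p\ll1 .
\end{equation}
(Logarithms are natural.) It is natural to ask for a sparse counterpart of Thomason's result, that is, for deterministic conditions which guarantee a minor of order \eqref{eq:gnp}.

Up to a constant factor, edge expansion is such a condition. For a graph $G=(V,E)$ with $n\ge 2$ vertices and $1\le k\le n/2$, let
\[
h_k(G)=\min\left\{\frac{e(S,V\setminus S)}{|S|}\colon S\subseteq V,\ 1\le|S|\le k\right\},
\]
and let $h(G)=h_{n/2}(G)$ be the \emph{Cheeger constant}. Following work of Krivelevich and Sudakov \cite{KS}, Krivelevich and Nenadov \cite{KN} proved that if $G$ has maximum degree at most $d$, where $d$ is large, and
\begin{equation}\label{eq:KN}
h(G)\ge\eps d\qquad\text{and}\qquad h_{\eps n}(G)\ge(1/2+\eps)d,
\end{equation}
then $\ccl(G)\ge\beta\sqrt{nd/\log d}$ for some $\beta=\beta(\eps)>0$. Li, Xu and Zhou \cite{LXZ} recently removed the second assumption in \eqref{eq:KN}. Wang and Yang \cite{WY} made part of their argument quantitative and obtained a minor of average degree $\Omega(\eps^8\sqrt{nd})$. The constants given by these proofs are small and tend to zero with $\eps$.

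Our main result gives an explicit constant which is essentially independent of $h(G)$, and which is optimal when small sets expand almost perfectly.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2)$ there exists $C$ such that the following holds for all $d\ge C$ and $\phi\in(0,1]$. Let $G$ be a graph with $n$ vertices and maximum degree at most $d$, and let $k=\min\{Cd,\eps n\}$. If $h(G)\ge\eps d$ and $h_k(G)\ge\phi d$, then
\[
\ccl(G)\ge\left(\frac{2\phi^2}{1+\phi}-\eps\right)\sqrt{\frac{2e(G)}{\log d}} .
\]
\end{theorem}

Here and below $d$ may depend on $n$ in an arbitrary way. Since $2e(G)\ge\phi dn$, the theorem of Krivelevich and Nenadov holds with $\beta=1/(3\sqrt2)$ for every $\eps$. As $\phi\to1$ and $\eps\to0$ our constant tends to $1$, which is best possible by Corollary~\ref{cor:regular} below.

The same method gives two further bounds. The first is spectral. We write $\lambda_2$ for the second largest eigenvalue of the adjacency matrix.

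\begin{theorem}\label{thm:spectral}
For every $\eps>0$ there exists $d_0$ such that every $d$-regular graph $G$ with $n$ vertices and $d\ge d_0$ satisfies
\[
\ccl(G)\ge\left(1-\frac{\lambda_2}{d}-\eps\right)\sqrt{\frac{nd}{\log d}} .
\]
\end{theorem}

The second attains the optimal constant in irregular graphs with an arbitrarily small fixed expansion. It applies, for example, to all $K_{s,t}$-free expanders of large degree.

\begin{theorem}\label{thm:C4}
For every $\eps>0$ there exist $\theta>0$ and $d_0$ such that the following holds for $d\ge d_0$. Let $G$ be a graph with $n$ vertices, maximum degree at most $d$ and $h(G)\ge\eps d$. If $G$ has at most $\theta nd^3$ cycles of length four, then
\[
\ccl(G)\ge(1-\eps)\sqrt{\frac{2e(G)}{\log d}} .
\]
\end{theorem}

In view of Thomason's result for dense graphs, one might hope that the assumption on $4$-cycles can be dropped. This is false, even for regular graphs.

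\begin{theorem}\label{thm:line}
For every $\eps>0$ there exists $D_0$ such that the following holds for each fixed $D\ge D_0$. Let $G$ be the line graph of a random $D$-regular graph on $M$ vertices, so that $G$ is regular of degree $d=2D-2$ and has $n=DM/2$ vertices. Then, with high probability as $M\to\infty$,
\[
\lambda_2\le\left(\frac12+\eps\right)d\qquad\text{and}\qquad \ccl(G)\le\left(\frac1{\sqrt3}+\eps\right)\sqrt{\frac{nd}{\log d}} .
\]
\end{theorem}

\subsection{Applications}

For random regular graphs the order of magnitude of $\ccl$ was found in \cite{FKO09} for constant degree, and in \cite{KN} in general. We obtain the asymptotic value.

\begin{corollary}\label{cor:regular}
If $d\to\infty$ and $d=o(n)$, then a random $d$-regular graph $G$ on $n$ vertices satisfies $\ccl(G)=(1+o(1))\sqrt{nd/\log d}$ with high probability.
\end{corollary}

\begin{proof}
With high probability $\lambda_2=o(d)$ \cite{BFSU,TY}, so Theorem~\ref{thm:spectral} gives the lower bound.

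For the upper bound we repeat the calculation from \cite{FKO08}. Fix a small $\xi>0$, and let $p=d/n$ and $r=\lceil(1+\xi)^2\sqrt{nd/\log d}\rceil$. The expected number of rooted forests in $G(n,p)$ is at most $(2+d)^n$, as each vertex is unused, is a root, or has a parent. Among $r$ disjoint trees, $\Omega(r)$ have at most $(1+\xi)n/r$ vertices. Pairs of such trees are non-adjacent independently, each with probability at least $(1-p)^{(1+\xi)^2n^2/r^2}\ge d^{-1+\xi}$. Hence $G(n,p)$ has a $K_r$-minor with probability at most $\exp(-\Omega(nd^\xi/\log d))$. It is $d$-regular with probability at least $\exp(-O(n\log d))$ (see \cite[Section 1.1]{KN}), and conditioning on this event finishes the proof.
\end{proof}

The Cheeger constant of a graph with maximum degree $d$ is at most $(1/2+o(1))d$. If it is this large, no other assumption is needed.

\begin{corollary}
If $G$ has $n$ vertices, maximum degree at most $d\to\infty$ and $h(G)\ge(1/2-o(1))d$, then $\ccl(G)\ge(1-o(1))\sqrt{nd/\log d}$.
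\end{corollary}

\begin{proof}
A random bisection shows that $2e(G)=(1-o(1))nd$. By \eqref{eq:dense} below we may assume $d=o(n)$, and by Theorem~\ref{thm:C4} it suffices to show that $G$ has $o(nd^3)$ four-cycles. Suppose it has $\theta nd^3$ of them, for a fixed $\theta>0$. After any $\theta n/2$ vertices are deleted, half of these cycles remain. Some edge $uv$ then lies in $2\theta d^2$ remaining cycles, so the remaining part of $N(u)\cup N(v)$ spans at least $\theta d^2$ edges. Greedily, we find $\theta n/(4d)$ disjoint sets of size at most $2d$, each spanning at least $\theta d^2$ edges. A random cut which keeps each of these sets in one piece is nearly balanced with high probability, and its expected size is at most $(1/4-\theta^2/8)nd$. This contradicts the bound on $h(G)$.
\end{proof}

A graph is \emph{$(p,b)$-jumbled} if $|e(S)-p\binom{|S|}2|\le b|S|$ for every vertex set $S$. The bounds of \cite{KS,KN} for such graphs can now be made to match \eqref{eq:gnp}.

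\begin{corollary}
If $np\to\infty$, then every $(p,o(np))$-jumbled graph $G$ with $n$ vertices satisfies $\ccl(G)\ge(1-o(1))\sqrt{n^2p/\log(np)}$.
\end{corollary}

\begin{proof}
The degrees in any set $S$ sum to $e(V)-e(V\setminus S)+e(S)\le pn|S|+o(n^2p)$. So after deleting $o(n)$ vertices the maximum degree is at most $(1+o(1))np$, and the graph is still jumbled. By \cite[Lemma 6.1]{KS}, it has an induced subgraph on $n'=(1-o(1))n$ vertices in which every set $S$ has at least $(1-o(1))p|S|(n'-|S|)$ outgoing edges. Apply Theorem~\ref{thm:main} to this subgraph with $\phi=1-2\eps$, and let $\eps\to0$.
\end{proof}

\section{Preliminaries}

We write $N(S)$ for the external neighbourhood of a set $S$, and call $S$ \emph{connected} if it induces a connected subgraph. The minimum degree of a graph is at least its Cheeger constant. The dense case of our theorems is covered by the following consequence of \cite[Theorem 4.1]{T01}.

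\begin{theorem}[Thomason]\label{thm:thomason}
Fix $p\in(0,1)$. Every graph with $n$ vertices, at least $p\binom n2$ edges and connectivity $\Omega(n)$ has a complete minor of order at least $(1-o(1))\,n\sqrt{\log(1/(1-p))/\log n}$.
\end{theorem}

If deleting a set $S$ leaves a component $A$ with $|A|\le n/2$, then $h(G)|A|\le e(A,S)\le|A||S|$, so $|S|\ge h(G)$. As $\log(1/(1-p))\ge p$, Theorem~\ref{thm:thomason} shows that
\begin{equation}\label{eq:dense}
\ccl(G)\ge(1-o(1))\sqrt{2e(G)/\log d}\qquad\text{if } h(G)\ge\eps d \text{ and } d=\Omega(n).
\end{equation}

Until the end of Section~\ref{sec:proof} we fix $\eps,\delta\in(0,1/10)$. We let $G=(V,E)$ run through a sequence of graphs with $n$ vertices, maximum degree at most $d$ and $h(G)\ge\eps d$, where $d\to\infty$ and $d=o(n)$. Asymptotic notation refers to this sequence, and implicit constants may depend on $\eps$ and $\delta$.

A small set of vertices is put aside for making branch sets connected. We call $R\subseteq V$ a \emph{reservoir} if, for some constant $c>0$,
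\begin{itemize}
\item[(R1)] $|R|\ge\delta n/2$, and all but $o(n)$ vertices of $G$ have at least $\delta\eps d/2$ neighbours in $R$;
\item[(R2)] $e(S,R\setminus S)\ge cd\min\{|S|,|R\setminus S|\}-o(nd)$, uniformly over all $S\subseteq R$.
\end{itemize}

\begin{lemma}\label{lem:reservoir}
If $R$ contains each vertex independently with probability $\delta$, then $R$ is a reservoir with high probability.
\end{lemma}

\begin{proof}
By Markov's inequality, with high probability
\begin{equation}\label{eq:degR}
\sum_{v\in V}\bigl||N(v)\cap R|-\delta\deg(v)\bigr|\le nd^{3/4},
\end{equation}
and (R1) follows. For (R2) we use the standard device of representing a set by a small sample. Let $q=d^{-1/2}$, and for $Y\subseteq V$ with $|Y|\le3qn$ define
\[
g_Y(v)=\min\left\{1,\frac{|N(v)\cap Y|}{q\delta\deg(v)}\right\}.
\]
There are at most $\exp(nd^{-1/3})$ such sets $Y$. Write $\Phi_A(g)=\sum_{uv\in E(G[A])}|g(u)-g(v)|$. Changing whether one vertex belongs to $R$ changes $\Phi_R(g_Y)$ by at most $d$. By the bounded differences inequality and a union bound, with high probability
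\begin{equation}\label{eq:Phi}
\Phi_R(g_Y)\ge\delta^2\Phi_V(g_Y)-nd^{7/8}\qquad\text{for all }Y.
\end{equation}

Let $S\subseteq R$ and $b=e(S,R\setminus S)$. Sampling the vertices of $S$ with probability $q$, we find $Y$ with $|Y|\le3qn$ and
$\sum_v\bigl||N(v)\cap Y|/q-|N(v)\cap S|\bigr|\le3nd^{3/4}$. Put $g=g_Y$. Together with \eqref{eq:degR} this gives
\[
\sigma:=\sum_{v\in R}|g(v)-1_S(v)|\le\frac{2b+4nd^{3/4}}{\delta\eps d}.
\]
Clearly $\Phi_R(g)\le b+d\sigma$. On the other hand, let $a$ be a median of $g$ on $V$. Applying $h(G)\ge\eps d$ to the level sets of $g$, we get
\[
\Phi_V(g)\ge\eps d\sum_{v\in V}|g(v)-a|\ge\eps d\bigl(\min\{|S|,|R\setminus S|\}-\sigma\bigr).
\]
Now \eqref{eq:Phi} yields $\delta^2\eps d\min\{|S|,|R\setminus S|\}\le O(b)+o(nd)$.
\end{proof}

We keep the unused part of a reservoir expanding by discarding bad sets, in the manner of \cite{PRS,KN} and \cite[Lemma 3.1]{LXZ}. We maintain a partition $R=X\cup X'\cup U$, starting from $U=R$. To \emph{use} a subset of $U$ means to move it to $X$. At the start and after each use, as long as there is $S\subseteq U$ with $|S|\le|U|/2$ and $e(S,U\setminus S)<cd|S|/4$, we move $S$ to $X'$. Thus $U$ only shrinks, and $h(G[U])\ge cd/4$ whenever we are about to use a set.

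\begin{lemma}\label{lem:clean}
As long as $|X|=o(n)$, we have $|R\setminus U|=o(n)$.
\end{lemma}

\begin{proof}
The inequality $e(X',U)\le cd|X'|/4$ holds throughout. Suppose that $|X'|\le|R|/4$ before some set is moved to $X'$. Afterwards $|X'|\le5|R|/8$, so $|R\setminus X'|\ge|X'|/2$, and (R2) gives
\[
cd|X'|/2-o(nd)\le e(X',R\setminus X')\le cd|X'|/4+d|X|.
\]
Hence $|X'|\le4|X|/c+o(n)\le|R|/4$, and the lemma follows by induction.
\end{proof}

\subsection{Random walks}

By \emph{the walk in $U$} we mean the Markov chain $x_1,x_2,\dots$ which starts at a uniformly random vertex of $U$, moves to each neighbour in $U$ with probability $1/(2d)$, and otherwise stays put. Its transition matrix $Q$ is symmetric and positive semidefinite. By the inequality of Sinclair and Jerrum \cite[Lemma 3.3]{SJ}, its spectral gap $\gamma$ is at least $h(G[U])^2/(8d^2)=\Omega(1)$.

The next lemma is a weighted variant of familiar confinement estimates such as \cite[Theorem 5.4]{MORSS}. Its point is that for small weights nothing is lost in the exponent, compared with independent samples.

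\begin{lemma}\label{lem:walk}
Let $0<\eta\le1$, let $f\colon U\to[0,\eta]$ have mean $\bar f$, and put $\rho=\gamma\bar f/(\gamma+\eta)$. Then
\[
\E\prod_{s=1}^{\ell}(1-f(x_s))\le(1+\rho)^{-\ell}.
\]
\end{lemma}

\begin{proof}
Means and inner products below are with respect to the uniform measure on $U$. Let $a=\gamma-\rho>0$. By convexity and $\rho(a+\eta)\le\gamma\bar f$,
\[
\E\frac1{f+a}\le\frac{a+\eta-\bar f}{a(a+\eta)}\le\frac1\gamma .
\]
By Cauchy--Schwarz, every $z\colon U\to\mathbb R$ therefore satisfies $\gamma(\E z)^2\le\E[(f+a)z^2]$, that is, $\E[fz^2]+\gamma\operatorname{Var}z\ge\rho\,\E z^2$. Let $\Lambda$ denote multiplication by $\sqrt{1-f}$. For any $y$ and $z=\Lambda y$,
\[
\E y^2\ge\E z^2+\E[fz^2]\ge\langle z,Qz\rangle+\gamma\operatorname{Var}z+\E[fz^2]\ge(1+\rho)\langle z,Qz\rangle .
\]
Thus $\|\Lambda Q\Lambda\|\le1/(1+\rho)$. The expectation in the lemma equals $\langle\Lambda1,(\Lambda Q\Lambda)^{\ell-1}\Lambda1\rangle$, and $\|\Lambda1\|^2=1-\bar f\le1/(1+\rho)$.
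\end{proof}

We also need a version of the connected hitting set lemma of Krivelevich and Nenadov \cite[Lemma 3.1]{KN}. The construction is theirs; see also \cite[Appendix A]{WY}.

\begin{lemma}\label{lem:link}
Let $\ell\ge1$ be an integer, and let $A_1,\dots,A_q\subseteq U$ have size at least $s>0$. Then some connected subset of $U$ of size at most $\ell+O(q\log(2+n/(s\ell)))$ meets every $A_i$.
\end{lemma}

\begin{proof}
Take $W=\{x_1,\dots,x_\ell\}$ together with a shortest path in $G[U]$ from $W$ to each $A_i$. Let $B_z$ be the ball of radius $z$ around $A_i$ in $G[U]$. The expected length of the $i$-th path is $\sum_{z\ge0}\Pr[W\cap B_z=\emptyset]$.

While $|B_z|\le|U|/2$ we have $|B_z|\ge s(1+c/4)^z$. Lemma~\ref{lem:walk} with $f=1_{B_z}$ bounds the corresponding term by $\min\{1,O(n/(\ell|B_z|))\}$, so these terms sum to $O(\log(2+n/(s\ell)))$. For larger $z$ we have $|U\setminus B_z|\ge(1+c/4)|U\setminus B_{z+1}|$. The remaining terms are at most $\Pr[x_1\notin B_z]$, so they sum to $O(1)$.
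\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:spectral} and \ref{thm:C4}}\label{sec:proof}

To reach the optimal constant we have to place almost every vertex in a branch set, without wasting edges. We do this in two stages. First we pack short paths or small stars into $G$, so that contracting them creates few parallel edges. Then we distribute these pieces among the branch sets essentially at random. Each branch set is held together by a random walk in the reservoir, an idea which goes back to \cite{KS}. Here the walks are so short that their total size is negligible.

Let $L$ be an integer with
\begin{equation}\label{eq:L}
L\to\infty\qquad\text{and}\qquad L\le\min\{\log d,\,n/d\}^{1/4}.
\end{equation}
A \emph{block system} consists of a reservoir $R$ and a family $\cB$ of disjoint connected subsets of $V\setminus R$, called \emph{blocks}, each of size $\Theta(L)$. Its \emph{block graph} $\Gamma$ is the simple graph on $\cB$ in which two blocks are adjacent if an edge of $G$ joins them. The following lemma is the heart of the paper.

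\begin{lemma}\label{lem:key}
If $G$ has a block system with $m:=2e(\Gamma)=\Omega(nd)$, then
\[
\ccl(G)\ge\bigl((1-\delta)^3-o(1)\bigr)\sqrt{\frac m{\log d}} .
\]
\end{lemma}

\begin{proof}
Passing to a subsequence, we are either in the \emph{sparse case} $d\le n/\log^2n$ or in the \emph{dense case} $d>n/\log^2n$. In the sparse case let $\mu=\log d$. In the dense case let $\mu$ be a constant with $e^{\delta\mu/2}\ge3$ and $7e^{-\mu}\le\delta$. Set
\[
r=\left\lfloor(1-\delta)^2\sqrt{m/\mu}\right\rfloor,\quad t=\frac nr,\quad K=\lfloor L^{1/3}\rfloor,\quad p=\frac{(1-\delta)K}r,\quad \ell=\left\lceil\frac tK\right\rceil .
\]
We have $|\cB|=O(n/L)$, and $\Gamma$ has maximum degree $\Delta=O(Ld)$. In both cases $\mu d/n=O(L^{-4})$ and $t=\Omega(L^2)$ by \eqref{eq:L}, so
\begin{equation}\label{eq:params}
p\Delta=o(1)\qquad\text{and}\qquad pm/\Delta=\Omega(Kt/L),\quad\text{where } t/L\to\infty .
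\end{equation}
We first build a nearly complete minor on about $r$ vertices, and then deal with the missing edges.

\paragraph{Choosing lists.} In rounds $j=1,\dots,r$ we choose a connected set $W_j\subseteq R$ and a list $\cC_j\subseteq\cB$. Call a block $B$ \emph{available} if $e(B,U)\ge\delta\eps d|B|/4$ for the current set $U$, and $B$ lies in fewer than $K$ of the lists chosen so far. An unavailable block never becomes available again.

In round $j$ we run the walk $x_1,\dots,x_\ell$ in $U$. Given the walk, at each step $s$ we independently select at most one available block, choosing $B$ with probability
\[
a(x_s,B)=\frac{p|U|}\ell\cdot\frac{e(x_s,B)}{e(B,U)} .
\]
This is possible because $\sum_Ba(x,B)=O(K^2/L)=o(1)$ for every $x\in U$. Let $\cC_j$ be the set of selected blocks, let $W_j=\{x_1,\dots,x_\ell\}$, and use $W_j$. In total we use at most $r\ell\le n/K+r=o(n)$ vertices, so Lemma~\ref{lem:clean} applies.

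Condition on the rounds before $j$. The function $a(\cdot,B)$ has mean $p/\ell$ on $U$. By a union bound and Lemma~\ref{lem:walk} with $\eta=o(1)$, for every block $B$ and every family $\cA$ of available blocks,
\begin{equation}\label{eq:miss}
\Pr[B\in\cC_j]\le p\qquad\text{and}\qquad\Pr[\cC_j\cap\cA=\emptyset]\le e^{-(1-o(1))p|\cA|}.
\end{equation}
More generally, let $\cA_1,\cA_2,\dots$ be disjoint families of available blocks, each of size at most $\Delta$, and let $\theta_1,\theta_2,\ldots\in[0,1]$. Then
\begin{equation}\label{eq:thin}
\E\prod_{u\colon\cA_u\cap\cC_j\ne\emptyset}(1-\theta_u)\le\exp\Bigl(-(1-o(1))\,p\sum_u\theta_u|\cA_u|\Bigr).
\end{equation}
Indeed, the left side is the probability that $\cC_j$ avoids a random union which includes each $\cA_u$ independently with probability $\theta_u$. By \eqref{eq:miss} this is at most $\prod_u\bigl(1-\theta_u(1-e^{-(1-o(1))p|\cA_u|})\bigr)$, and $p|\cA_u|=o(1)$.

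\paragraph{Most lists have large neighbourhoods.} Let $\cD$ be the set of blocks which are unavailable after round $r$. Let $V_0$ be the set of exceptional vertices in (R1). A block with $e(B,U)<\delta\eps d|B|/4$ satisfies
\[
\delta\eps d|B|/4\le\delta\eps d|B\cap V_0|/2+e(B,R\setminus U).
\]
The right sides sum to $o(nd)$, so there are $o(n/L)$ such blocks. The number of lists containing a given block is stochastically dominated by $\mathrm{Bin}(r,p)$, which has mean $(1-\delta)K$ and so reaches $K$ with probability $o(1)$. Hence
\begin{equation}\label{eq:D}
\E|\cD|=o(n/L).
\end{equation}

Fix $i$, and let $\cN_i=N_\Gamma(\cC_i)$ and $S_i=\sum_{B\in\cC_i}\deg_\Gamma(B)$. Let $m_i$ be the sum of the degrees of the blocks available at the start of round $i$. Since $m-\Delta|\cD|\le m_i\le m$, with high probability $m_i=(1-o(1))m$. Condition on such an outcome of the earlier rounds.

By \eqref{eq:miss} we have $\E S_i\le pm_i$. Applying \eqref{eq:miss} to the available neighbours of each block gives $\E|\cN_i|\ge(1-o(1))pm_i-p|\cB|$. So the non-negative variable $S_i-|\cN_i|$ is $o(pm)$ with high probability. Next let $\xi=\delta/5$, and apply \eqref{eq:thin} to single blocks with $\theta_B=1-\exp(-\xi\deg_\Gamma(B)/\Delta)$. This gives
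\[
\E e^{-\xi S_i/\Delta}\le\exp\bigl(-(1-\xi-o(1))\,\xi pm_i/\Delta\bigr).
\]
By Markov's inequality and \eqref{eq:params}, with high probability $S_i\ge(1-2\xi)pm_i$. Therefore, with high probability, $|\cN_i|\ge(1-\delta/2)pm$ and $|\cC_i|\ge S_i/\Delta=\Omega(Kt/L)$.

Every block lies in at most $K$ lists. Hence $\sum_i|\cN_i\cap\cD|\le K\Delta|\cD|$ and $\sum_i|\cC_i\cap\cD|\le K|\cD|$. By \eqref{eq:D}, these sums have expectations $o(rpm)$ and $o(rKt/L)$. It follows that, with high probability, all but $o(r)$ indices $i$ are \emph{good}, meaning that
\[
|\cN_i\setminus\cD|\ge(1-\delta)pm\qquad\text{and}\qquad|\cC_i\setminus\cD|=\Omega(Kt/L).
\]

\paragraph{A nearly complete minor.} Independently for each block, award it to at most one of the lists containing it, choosing each with probability $1/K$. Let $T_i$ be the union of $W_i$ and the blocks awarded to $\cC_i$. The sets $T_i$ are disjoint and connected, and they avoid $U$. For a good $i$, the number of blocks from $\cC_i\setminus\cD$ in $T_i$ is binomial with mean $\Omega(t/L)\to\infty$. So there is a constant $c_1>0$ such that, with high probability, all but $o(r)$ good indices satisfy $e(T_i,U)\ge c_1td$.

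Let $i<j$, and condition on an outcome of the rounds before $j$ in which at least $(1-\delta)pm$ blocks of $\cN_i$ are still available. This must be the case if $i$ turns out to be good. Split these blocks into disjoint families $\cA_B\subseteq N_\Gamma(B)$, indexed by $B\in\cC_i$. If $\cC_j$ meets $Y$ of the families, then $\Gamma$ has a matching of size $Y$ between $\cC_i$ and $\cC_j\setminus\cC_i$. Given all the lists, each edge of this matching joins $T_i$ to $T_j$ independently with probability $K^{-2}$. By \eqref{eq:thin}, the probability that $T_i$ and $T_j$ are non-adjacent is at most
\[
\E(1-K^{-2})^Y\le\exp\left(-(1-o(1))\frac{(1-\delta)p^2m}{K^2}\right)=\exp\left(-(1-o(1))\frac{(1-\delta)^3m}{r^2}\right)\le e^{-(1+\delta/2)\mu}.
\]
By Markov's inequality, there is an outcome and a set $I$ of $(1-o(1))r$ indices such that
\begin{itemize}
\item $e(T_i,U)\ge c_1td$ for all $i\in I$, and
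\item at most $r^2e^{-(1+\delta/2)\mu}$ pairs of the sets $T_i$, $i\in I$, are non-adjacent.
\end{itemize}

\paragraph{Sparse case.} There are $O(nd^{-\delta/2})$ non-adjacent pairs, and we repair them through the reservoir. Call $i\in I$ \emph{active} if $e(T_i,U)\ge c_1td/2$ for the current $U$. An active set has at least $c_1t/2$ neighbours in $U$.

Go through the indices $j\in I$ in order. If $j$ is active, let $J$ consist of $j$ and all active $i$ with $T_i$ not adjacent to $T_j$. Apply Lemma~\ref{lem:link}, with $\lceil t/\log d\rceil$ in place of $\ell$, to the sets $N(T_i)\cap U$ for $i\in J$. Since $n\log d/t^2=O(d)$, we obtain a connected set $T'_j\subseteq U$ of size at most $t/\log d+O(|J|\log d)$ which is adjacent to every $T_i$ with $i\in J$. Use $T_j'$.

Altogether this uses at most
\[
n/\log d+O\bigl((r+nd^{-\delta/2})\log d\bigr)=o(n)
\]
vertices. By Lemma~\ref{lem:clean}, the sets $T_i$ lose $o(nd)$ edges to $U$ in total, so only $o(r)$ indices become inactive. The sets $T_j\cup T_j'$ with $j$ active at the end are the branch sets of a complete minor of order $(1-o(1))r$.

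\paragraph{Dense case.} Contract the sets $T_i$, $i\in I$. The resulting graph has at most $r^2e^{-\mu}/3$ non-edges. Delete the vertices with more than $r/10$ non-neighbours, of which there are at most $\delta r$. We are left with a graph on $r'\ge(1-\delta-o(1))r$ vertices of density at least $1-e^{-\mu}$, in which any two vertices have at least $r'/2$ common neighbours. By Theorem~\ref{thm:thomason} it has a complete minor of order $(1-o(1))r'\sqrt{\mu/\log r'}$. As $\log r'\le\log n=(1+o(1))\log d$, the lemma follows.
\end{proof}

It remains to construct block systems with many edges. The quality of random paths as blocks is measured by a local capacity. For $f\colon V\to[0,1]$ let
\[
\cE(f)=\frac1d\sum_{uv\in E}(f(u)-f(v))^2 .
\]
Let $\kappa_k$ be the largest number such that $\cE(f)\ge\kappa_k|f^{-1}(1)|$ whenever $f$ is supported on at most $k$ vertices. The indicator of a single vertex shows that $\kappa_k\le1$.

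\begin{lemma}\label{lem:paths}
If $L^2d=o(k)$, then $G$ has a block system with $e(\Gamma)\ge\bigl((1-\delta)^2\kappa_k^2-o(1)\bigr)e(G)$.
\end{lemma}

\begin{proof}
Let $P$ be the transition operator of the simple random walk on $G$. It is reversible with respect to $\pi(v)=\deg(v)/d\in[\eps,1]$, and $\langle f,f-Pf\rangle_\pi=\cE(f)$. Give each walk $w=(w_1,\dots,w_L)$ in $G$ the weight
\[
\nu(w)=\frac{\pi(w_1)}L\prod_{l=1}^{L-1}\frac1{\deg(w_l)} .
\]
We first show that every $A\subseteq V$ with $|A|\le Ld$ satisfies
\begin{equation}\label{eq:hit}
\nu(\{w\colon w\text{ meets }A\})\ge(\kappa_k-o(1))|A| .
\end{equation}
Let $f_s(v)$ be the probability that one of the first $s$ vertices of the simple random walk from $v$ lies in $A$. The left side of \eqref{eq:hit} is $\langle f_L,1\rangle_\pi/L$. For $s\ge1$ we have $f_s=1$ on $A$, and $Pf_s=f_{s+1}\ge f_s$ off $A$. Hence
\[
\langle f_{s+1}-f_s,1\rangle_\pi=\langle f_{s+1}-Pf_s,1\rangle_\pi=\sum_{v\in A}\pi(v)(1-Pf_s(v))\ge\langle f_s,f_s-Pf_s\rangle_\pi=\cE(f_s).
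\]
For $s\le L$ we have $\sum_vf_s(v)\le L|A|/\eps$. So $f_s$ exceeds $\tau:=L^2d/(\eps k)=o(1)$ on at most $k$ vertices. Considering the function $\max\{f_s-\tau,0\}/(1-\tau)$, we get $\cE(f_s)\ge(1-\tau)^2\kappa_k|A|$. Summing over $1\le s<L$ proves \eqref{eq:hit}.

Let $A_w$ be the set of vertices with a neighbour on $w$. Apply \eqref{eq:hit} first to the sets $A_w$ and then to the sets $N(v)$. The $\nu\otimes\nu$-weight of the ordered pairs $(w,w')$ joined by an edge is then at least
\[
(\kappa_k-o(1))\sum_w\nu(w)|A_w|=(\kappa_k-o(1))\sum_{v\in V}\nu(\{w\colon w\text{ meets }N(v)\})\ge(\kappa_k^2-o(1))\,2e(G).
\]
Call such a pair \emph{proper} if its $2L$ vertices are distinct. Fix positions $l,l'$ and adjacent vertices $u,v$. The pairs with $w_l=u$ and $w'_{l'}=v$ have total weight at most $L^{-2}$. By reversibility they are generated by independent simple random walks from $u$ and $v$, which repeat a vertex with probability $O(L^2/d)$. So the pairs which are not proper have total weight $O(L^2n)=o(nd)$.

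We now round $\nu$ to a packing. Independently for each vertex $v$, put $v$ in $R$ with probability $\delta$, give it each colour $(a,l)\in[L]^2$ with probability $q_v=(1-\delta)\pi(v)/L^2$, and otherwise ignore it. Let $\xi=d^{-1/4}$, and give each edge $uv$ the weight
\[
y_{uv}=\frac{1-\xi}{q_v\deg(u)}=O(L^2/d),
\]
which is symmetric in $u$ and $v$. For a vertex $u$ and a colour, the total weight of the edges from $u$ to vertices of that colour has mean $1-\xi$ and variance $O(L^2/d)$. Call $u$ \emph{overloaded} if this total exceeds $1$ for some colour. By Chebyshev's inequality this has probability $O(L^4d^{-1/2})$, even if the colours of $2L$ vertices are prescribed.

Remove the overloaded vertices from their colour classes. Between the classes $(a,l)$ and $(a,l+1)$, the weights now form a fractional matching in a bipartite graph. By Birkhoff's theorem there is a random matching which contains each such edge $uv$ with probability $y_{uv}$. Choose these matchings independently for all $a$ and $l$. The blocks are the resulting paths with colours $(a,1),\dots,(a,L)$, for $a\in[L]$.

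Let $(w,w')$ be proper and let $a\ne a'$. We have
\[
q_{w_1}\prod_{l=1}^{L-1}q_{w_{l+1}}y_{w_lw_{l+1}}=(1-\delta)(1-\xi)^{L-1}\nu(w)/L .
\]
So $w$ and $w'$ become blocks with indices $a$ and $a'$ with probability $(1-o(1))(1-\delta)^2\nu(w)\nu(w')/L^2$. Summing over $a\ne a'$ and over proper pairs gives $\E\,e(\Gamma)\ge((1-\delta)^2\kappa_k^2-o(1))e(G)$. Since $e(\Gamma)\le e(G)$ always, and $R$ is a reservoir with high probability, a suitable outcome exists.
\end{proof}

The capacity is related to edge expansion by a Cheeger-type inequality.

\begin{lemma}\label{lem:capacity}
If $k\le n/2$ and $h_k(G)\ge\phi d$, then $\kappa_k\ge2\phi^2/(1+\phi)$.
\end{lemma}

\begin{proof}
By continuity we may assume $0<\phi<1$. Let $\rho=(1-\phi)/(1+\phi)$, and define on $[0,1]$
\[
\psi_1(a)=(1-\rho)a^2,\qquad\psi_2(a)=(1-\rho)\min\{a^2/\rho,1\}.
\]
We have $(a-b)^2\ge\psi_1(a)-\psi_2(b)$ for all $a,b\in[0,1]$. Indeed, if $b^2\ge\rho$ then the right side is not positive, and otherwise the difference of the two sides is $(\rho a-b)^2/\rho$. Put $\psi_\pm=(\psi_2\pm\psi_1)/2$. Then $\psi_-\ge0$, while $\psi_+$ is increasing and vanishes at $0$. Taking $a\ge b$, we can rewrite the inequality as
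\[
(a-b)^2\ge|\psi_+(a)-\psi_+(b)|-\psi_-(a)-\psi_-(b).
\]
Let $f$ be supported on at most $k$ vertices. Sum the last inequality over all edges, and apply $h_k(G)\ge\phi d$ to the level sets of $\psi_+\circ f$. We obtain
\[
\cE(f)\ge\sum_v(\phi\psi_+-\psi_-)(f(v))=\frac{1+\phi}2\sum_v(\psi_1-\rho\psi_2)(f(v)).
\]
Every term is non-negative, and a vertex with $f(v)=1$ contributes $(1+\phi)(1-\rho)^2/2=2\phi^2/(1+\phi)$.
\end{proof}

Random paths leave vertices of low degree partly unused. When there are few $4$-cycles, stars avoid this loss. Let $\omega_j$ be the number of closed walks of length $j$ in $G$.

\begin{lemma}\label{lem:stars}
If $L^2\omega_4=o(nd^3)$, then $G$ has a block system with $e(\Gamma)\ge(1-3\delta-o(1))e(G)$.
\end{lemma}

\begin{proof}
Independently, put each vertex in $R$ with probability $\delta$, make it a \emph{centre} with probability $1/L$, and otherwise call it \emph{free}. A free vertex $v$ with at least $\deg(v)/(2L)$ adjacent centres is a \emph{leaf}, and joins the star of a uniformly random adjacent centre. Both ends of a given edge are leaves with probability $(1-\delta)^2-o(1)$, and a leaf chooses any particular centre with probability $O(L/d)$.

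The expected number of pairs of leaves in a common star is therefore $O(nd^2\cdot L^{-1}(L/d)^2)=O(nL)$. In particular, the expected number of edges inside stars is $o(nd)$. Two edges between leaves which join the same two stars give, together with one or both centres, a closed walk of length $4$ or $6$. As $\omega_6\le d^2\omega_4$, the expected number of such pairs of edges is
\[
O\bigl(\omega_4L^{-1}(L/d)^2+\omega_6L^{-2}(L/d)^4\bigr)=o(nd).
\]
So the expected number of adjacent pairs of stars is at least $((1-\delta)^2-o(1))e(G)$.

Let the blocks be the stars with between $L/C$ and $CL$ vertices, where $C$ is a large constant. In expectation the smaller stars contain at most $n/C$ vertices and, by the bound on pairs of leaves, the larger ones contain $O(n/C)$ vertices. For large $C$, omitting them costs at most $\delta e(G)$ adjacent pairs in expectation. We finish as in Lemma~\ref{lem:paths}.
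\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the theorem fails for some $\eps$, and take a sequence of counterexamples with $C\to\infty$. In each of them $2\phi^2/(1+\phi)>\eps$. By \eqref{eq:dense} we have $d=o(n)$, and hence $k/d\to\infty$. Choose $L$ satisfying \eqref{eq:L} and $L^2d=o(k)$. Lemmas~\ref{lem:paths} and~\ref{lem:key} give
\begin{equation}\label{eq:final}
\ccl(G)\ge\bigl((1-\delta)^4\kappa_k-o(1)\bigr)\sqrt{2e(G)/\log d}.
\end{equation}
For $\delta=\eps/10$, Lemma~\ref{lem:capacity} now gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Take a sequence of counterexamples with $d\to\infty$. Then $d-\lambda_2\ge\eps d$, so $h(G)\ge\eps d/2$. As $\lambda_2\ge-1$, \eqref{eq:dense} shows that $d=o(n)$. Let $k=\sqrt{nd}$. If $f$ is supported on at most $k$ vertices, then
\[
\cE(f)\ge\left(1-\frac{\lambda_2}d\right)\left(\sum_vf(v)^2-\frac1n\Bigl(\sum_vf(v)\Bigr)^2\right)\ge\left(1-\frac{\lambda_2}d\right)\left(1-\frac kn\right)\sum_vf(v)^2 .
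\]
Thus $\kappa_k\ge1-\lambda_2/d-o(1)$, and \eqref{eq:final} with small $\delta$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C4}]
In a sequence of counterexamples with $d\to\infty$ and $\theta\to0$, we again have $d=o(n)$. Moreover $\omega_4\le8\theta nd^3+2nd^2=o(nd^3)$. Let $L$ grow slowly enough, and apply Lemmas~\ref{lem:stars} and~\ref{lem:key} with $\delta=\eps/10$.
\end{proof}

\section{Proof of Theorem \ref{thm:line}}

A complete minor in the line graph of $H$ gives a family of edge-disjoint, pairwise intersecting trees in $H$. A single vertex of $H$ can serve many pairs of trees, so the pairs do not behave independently. The next lemma makes up for this.

We use two standard facts (see \cite{KoS,Z}). First, by the regularity lemma, any $J$ graphs on a common vertex set have an equitable partition into at least $1/\eta$ and at most $O_{\eta,J}(1)$ parts, such that all but an $\eta$-fraction of the pairs of parts are $\eta$-regular in each graph. Second, suppose that each vertex of a graph $F$ is mapped to an independent uniform vertex of a prescribed part, with the edges of $F$ lying over $\eta$-regular pairs. By the counting lemma, the probability that all edges of $F$ are mapped to edges is at most $\eta\,e(F)$ plus the product of the densities.

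\begin{lemma}\label{lem:cover}
Let $0<\delta<1/2$, let $D$ be large in terms of $\delta$, and let $r$ be large in terms of $D$. Let $M\le r^2/D$, and let $q_1,\dots,q_M\in\{0,\dots,D\}$ satisfy $\sum_xq_x^2\le(1-\delta)r^2\log D$. Choose tuples $Q_x\in[r]^{q_x}$ independently and uniformly. Then the probability that every two elements of $[r]$ occur together in some $Q_x$ is at most $\exp(-r^2D^{-1+\delta/5})$.
\end{lemma}

\begin{proof}
Set
\[
J=\lceil\log^2D\rceil,\quad\theta=\frac{(1-2\delta/5)\log D}J,\quad s=\frac\delta{10},\quad\rho=D^{-1+\delta/4},\quad\eta=D^{-2}2^{-D^2}.
\]
For large $D$ we have $(1-(1+s)\theta)^J\ge\rho$. For $A\subseteq[r]$, let $q_x(A)$ be the number of entries of $Q_x$ in $A$.

Suppose that all pairs are covered. Splitting $[M]$ at random and applying Hoeffding's inequality, we find a partition $[M]=I_1\cup\dots\cup I_J$ such that
\begin{equation}\label{eq:windows}
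\sum_{x\in I_a}q_x(A)q_x(B)\le\frac1J\sum_{x\in[M]}q_x(A)q_x(B)+r^{7/4}\qquad\text{for all }a\in[J]\text{ and }A,B\subseteq[r].
\end{equation}
Let $Z_a$ be the graph of pairs not covered by the tuples indexed by $I_1\cup\dots\cup I_a$. Thus $Z_0$ is complete and $Z_J$ is empty. Take a common $\eta$-regular partition for these graphs. Call a pair $\{A,B\}$ of distinct parts \emph{light} if it is regular in all of them and $\sum_xq_x(A)q_x(B)\le(1-\delta/2)|A||B|\log D$. By the bound on $\sum_x q_x^2$, the sum of $|A||B|$ over light pairs is at least $\delta r^2/5$.

The density of a light pair falls from $1$ in $Z_0$ to $0$ in $Z_J$. So at some step it is at least $\rho$ and then loses more than a $(1+s)\theta$-fraction of its value. By averaging and \eqref{eq:windows}, there are $a\in[J]$ and a set $\cS$ of pairs of parts, with $\sum_{\{A,B\}\in\cS}|A||B|\ge\delta r^2/(5J)$, such that each $\{A,B\}\in\cS$ has the following properties:
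\begin{itemize}
\item[(i)] it is $\eta$-regular in $Z_{a-1}$, with density $w_{AB}\ge\rho$;
\item[(ii)] $\sum_{x\in I_a}q_x(A)q_x(B)\le\theta|A||B|$;
\item[(iii)] the tuples indexed by $I_a$ cover more than $(1+s)\theta w_{AB}|A||B|$ edges of $Z_{a-1}$ between $A$ and $B$.
\end{itemize}

There are at most $J^Me^{O_D(r)}$ choices for the two partitions, $a$ and $\cS$. Fix one of them. Reveal the tuples indexed by $I_1\cup\dots\cup I_{a-1}$, and for $x\in I_a$ reveal only the part containing each entry of $Q_x$. This decides (i) and (ii), and we assume that they hold. The entries of the tuples $Q_x$, $x\in I_a$, are now independent and uniform in their parts.

Let $Y_x$ count the pairs of positions in $Q_x$ whose parts form a pair in $\cS$ and whose entries are adjacent in $Z_{a-1}$. By (ii),
\[
\sum_{x\in I_a}\E Y_x\le\sigma:=\theta\sum_{\{A,B\}\in\cS}w_{AB}|A||B|,
\]
and $\sigma\ge\theta\rho\delta r^2/(5J)$. Expand $(1+s)^{Y_x}$ as a sum over sets of pairs of positions, and apply the counting lemma to each term. This gives
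\[
\E(1+s)^{Y_x}\le e^{s\E Y_x}+\eta D^22^{D^2}\le e^{s\E Y_x+1}.
\]
Property (iii) implies $\sum_xY_x>(1+s)\sigma$, which by Markov's inequality has probability at most $\exp(M-s^2\sigma/3)$. Since $\sigma=\Omega_\delta(r^2\rho/\log^3D)$ and $M\le r^2/D$, a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $H$ be the random $D$-regular graph. By Friedman's theorem \cite{F}, with high probability its non-trivial eigenvalues are at most $3\sqrt D$ in absolute value, and we assume this. The eigenvalues of $G$ other than $-2$ are those of $H$ shifted by $D-2$. This gives the bound on $\lambda_2$.

Let $r=\lfloor(1/\sqrt3+\eps/2)\sqrt{nd/\log d}\rfloor$, and suppose that the bound on $\ccl(G)$ fails. Take the $r$ smallest branch sets, view them as connected subgraphs of $H$, and choose a spanning tree in each. We obtain $r$ edge-disjoint, pairwise intersecting trees in $H$, each with at least one edge and at most $Cn/r$ vertices, where $C=C(\eps)$. Let $q_x\le D$ be the number of these trees containing the vertex $x$.

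Root each tree, and charge each of its other vertices to the edge leading to its parent. Using the expander mixing lemma, every $S\subseteq V(H)$ satisfies
\[
\sum_{x\in S}q_x\le r+D|S|-e_H(S)\le D|S|-\frac{D|S|^2}{2M}+b,\qquad\text{where } b=r+2\sqrt D\,M .
\]
Order the vertices so that $q_1\ge q_2\ge\cdots$, and let $y_x=D(1-(x-1)/M)$. Each partial sum of $(q_x)$ exceeds that of $(y_x)$ by at most $b$. Summation by parts, applied twice, yields
\[
\sum_xq_x^2\le\sum_xq_xy_x+bD\le\sum_xy_x^2+2bD\le\left(\frac13+O(D^{-1/2})\right)MD^2 .
\]
As $nd=MD(D-1)$, for large $D$ we get $\sum_xq_x^2\le(1-\delta)r^2\log D$ with $\delta=\delta(\eps)>0$. Also $M\le r^2/D$.

We bound the expected number of families of trees with these properties. There are at most $(D+1)^M$ choices for $(q_x)$. Fix one, and let $\sigma=\sum_xq_x\le n+r$. By Lemma~\ref{lem:cover}, there are at most $r^\sigma\exp(-r^2D^{-1+\delta/5})$ choices for the vertex sets of the trees. By Cayley's formula, there are then at most $(Cn/r)^\sigma$ choices for the trees, which together have $j=\sigma-r$ edges. In the configuration model, $j$ given edges are present with probability at most
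\[
\frac{D^{2j}}{(2n-1)(2n-3)\cdots(2n-2j+1)}\le\left(\frac{eD^2}n\right)^j,
\]
and conditioning on the graph being simple costs a factor $O_D(1)$. The expected number of families is therefore at most
\[
\exp\bigl(O(n\log D)+r\log n-r^2D^{-1+\delta/5}\bigr).
\]
Since $r^2=\Theta(nD/\log D)$ and $D$ is large, this tends to zero as $M\to\infty$.
\end{proof}

\section{Concluding remarks}

Expanders which are locally sparse have complete minors asymptotically as large as those of random graphs with the same number of edges, and Theorem~\ref{thm:line} shows that some local assumption is necessary. We have not determined the best constant when small sets may be dense. In particular, we make no claim that the function $2\phi^2/(1+\phi)$ in Theorem~\ref{thm:main} is optimal for $\phi<1$. For regular graphs with $\lambda_2=(1/2+o(1))d$, Theorems~\ref{thm:spectral} and~\ref{thm:line} place the best constant between $1/2$ and $1/\sqrt3\approx0.577$.

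\begin{question}
Does every $d$-regular graph $G$ with $n$ vertices and $\lambda_2\le d/2$ satisfy $\ccl(G)\ge(1/\sqrt3-o(1))\sqrt{nd/\log d}$ as $d\to\infty$?
\end{question}

By Lemma~\ref{lem:key}, a positive answer would follow from a local statement: that such graphs have block systems whose block graph retains about a third of the edges.

Finally, all our lower bounds require $d$ to be large in terms of $\eps$, and we have not tried to quantify this dependence.

\end{document}
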